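# Sharp finite Hilbert stability and a GIT construction of the moduli of stable maps over $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin constructed $\overline M_{g,n}(\mathbb P^r,d)$ over $\mathbb Z[1/d!]$ as a GIT quotient of $m$-th Hilbert points of $a$-canonical models, with $m$ large in terms of $g,n,d,a$. We give the construction over $\mathbb Z$, for all $a\ge6$, $m\ge2$ and for $a=5$, $m\ge4$. This range is independent of $g,n,d,r$, and it cannot be enlarged when $g\ge1$. For $(g,n,d)=(2,0,0)$ and $(3,0,0)$ we obtain a smaller explicit range.

## 1. Introduction

### Setting

Fix $g,n,d,r$ for which stable maps $f:(C,x_1,\dots,x_n)\to\mathbb P^r$ of genus $g$ and degree $d$ exist. Fix integers $a\ge3$ and $c\ge2$, with $c\ge3$ if $(g,n,d)=(0,0,1)$. Put
$$H=f^*\mathcal O(1),\qquad A=\omega_C(x_1+\dots+x_n)\otimes H^c,\qquad L=A^a .$$
Then $A$ is ample and $L$ is very ample. Let $W$ be a free $\mathbb Z$-module of rank $h^0(L)$. Let $J$ be the scheme of stable maps together with an isomorphism $\mathbb P(H^0(L))\cong\mathbb P(W)$. It is locally closed in the Hilbert scheme of pointed curves in $\mathbb P(W)\times\mathbb P^r$, and $[J/PGL(W)]$ is the stack of stable maps (see [B, §1]).

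For an integer $m\ge2$ put
$$\sigma=\frac{m(m-1)}{2a-1},\qquad \hat m=\frac{ac\,\sigma}{m}>1,\qquad m'=a\sigma .$$
Let $G_{m,j}$ be the Grassmannian of rank $h^0(L^m\otimes H^j)$ quotients of the forms of bidegree $(m,j)$, with its Plücker polarisation. If $\hat m=j+\epsilon$ with $0<\epsilon<1$, let $G_{m,\hat m}$ mean $G_{m,j}\times G_{m,j+1}$ polarised by $\mathcal O(1-\epsilon,\epsilon)$. Set
$$Y_m=G_{m,\hat m}\times(\mathbb P(W)\times\mathbb P^r)^n,$$
with $\mathcal O(m',1)$ on each of the last $n$ factors. The group $SL(W)$ acts on this $\mathbb Q$-polarised scheme. Restriction of forms to $C$, when surjective, together with the marked points, defines the *$m$-th Hilbert point* in $Y_m$ of a point of $J$.

### Previous results

- Mumford [M] and Gieseker [G] constructed $\overline M_g$ for $a\ge5$, using Chow points and Hilbert points with $m\gg0$.
- Baldwin and Swinarski [BS] constructed $\overline M_{g,n}(\mathbb P^r,d)$ over $\mathbb C$ and $\overline M_{g,n}$ over $\mathbb Z$. Baldwin [B, Theorem 2.1] extended the construction for maps to $\mathbb Z[1/d!]$. There $a\ge10$ always suffices, $a\ge5$ suffices apart from small cases, and $m$ is large in terms of $g,n,d,a$.
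- Li and Wang [LW] verified Chow stability of weighted pointed nodal curves directly, in sufficiently large degree.
- For fixed $m$, Alper, Fedorchuk and Smyth [AFS] proved semistability for all $m\ge2$ of a *general* canonical or bicanonical curve over $\mathbb C$. They describe as a basic open problem the question of which finite $m$ give stability of pluricanonical curves, even smooth ones. See also [Mo].
- Tasin and Viviani [TV] recently characterised stable curves by an intrinsic numerical criterion. It tests only reduced Gorenstein degenerations, so it does not give Hilbert stability.

The projective coarse moduli space over $\mathbb Z$ is known to exist by other methods [AO]. In characteristic $p\le d$ the stack need not be Deligne–Mumford, but it is separated [AO, AG], contrary to a remark in [B].

### New results

Consider the condition
$$ma(a-4)>4a-2,\qquad\text{that is,}\qquad a\ge6,\ m\ge2\quad\text{or}\quad a=5,\ m\ge4. \tag{$*$}$$
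Call $(g,n,d)$ *exceptional* if it is $(2,0,0)$ or $(3,0,0)$. In those two cases we use the stronger condition
$$2ma(2a-9)>31(2a-1). \tag{$**$}$$
It holds, for example, for $a\ge12$, $m\ge2$ and for $a\ge5$, $m\ge28$.

**Theorem A.** *Assume $(*)$, and assume $(**)$ in the exceptional cases.*

1. *Over any algebraically closed field, the $m$-th Hilbert point of every stable map is defined and is $SL(W)$-stable.*
2. *The morphism $J\to Y_m$ is an immersion. Its scheme-theoretic closure $\bar J_m$ satisfies*
$$\bar J_m^{ss}=\bar J_m^{s}=J,\qquad \bar J_m/\!/SL(W)\cong\overline M_{g,n}(\mathbb P^r,d)\quad\text{over }\operatorname{Spec}\mathbb Z .$$
*The same holds over any field, and for maps to any closed subscheme of $\mathbb P^r$.*

**Theorem B.** *If $g\ge1$ and $(*)$ fails, then over every algebraically closed field some stable map has no semistable $m$-th Hilbert point.*

For $m\gg0$, $\bar J_m$ is the closure of $J$ in the Hilbert scheme, which is the scheme used in [B], and our linearisation belongs to the family $L_{m,\hat m,m'}$ of [BS]. Theorem A removes the restriction on the characteristic, allows $a\ge5$ in all cases, and replaces "$m\gg0$" by the optimal bound. To my knowledge, part 1 is new even for smooth unpointed complex curves. I do not know whether $(*)$ suffices in the two exceptional cases.

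The proof verifies the Hilbert–Mumford criterion directly. Newton polygons are used as in [M] and [LW], and they give a nonnegative main term (§3). The new step is to bound the error at finite $m$ using three general sections (§4), and then to estimate it one component at a time (§§5–6). The subgroup used for Theorem B is the elliptic tail subgroup of Hyeon and Morrison [HM].

## 2. Preliminaries

We use the following results.

**(C1)** [CFHR, Theorem 1.1]. A line bundle on a nodal curve is globally generated if its degree on every connected subcurve $S$ is at least $2p_a(S)$. It is very ample if these degrees are at least $2p_a(S)+1$.

**(C2)** Rado's theorem [R], in defect form. Given finitely many subsets $\Sigma_j$ of a vector space, the largest linearly independent partial transversal has size $\min_I\big(|I|+\dim\operatorname{span}\bigcup_{j\notin I}\Sigma_j\big)$.

**(C3)** [AO], [AG, Theorem 1.12]. A stable map over the fraction field of a discrete valuation ring extends to a stable map over the ring after a finite base change, in any characteristic.

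**(C4)** [S]. For $SL(W)$ acting on a polarised projective scheme over $\mathbb Z$ or a field, the semistable locus is open and is determined on geometric fibres. It has a projective categorical quotient, and the geometric fibre through a stable point is its orbit.

Until §8 we assume the hypotheses of Theorem A and fix a stable map over an algebraically closed field $k$. We identify $W\otimes k$ with $H^0(L)$ and write $W$ for it.

For a component $C_i$ of $C$, let $\omega_i$, $d_i$, $\ell_i$ be the degrees of $\omega_C$, $H$, $A$ on it, and let $n_i$ be its number of marked points. Then
$$\ell_i=\omega_i+n_i+cd_i\ge1,\qquad d_i\le\tfrac32\ell_i .$$
For such numbers, a subscript $S$ denotes the sum over the components of a subcurve $S$. We write $y_+=\max(y,0)$.

If $S$ is connected, then $\ell_S\ge\max(1,2p_a(S)-2)\ge p_a(S)$. By (C1) and duality,
$$\text{a line bundle of degree}\ \ge2\ell_i\ \text{on every }C_i\text{ is globally generated and has }H^1=0. \tag{1}$$

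**Lemma 1.** *For $l\ge1$ and $j\ge0$, forms of bidegree $(l,j)$ surject onto $H^0(L^l\otimes H^j)$. The morphism $J\to Y_m$ is an immersion.*

*Proof.* We use the kernel bundle $M=\ker(W\otimes\mathcal O_C\to L)$, as in [GL]. At a smooth point $y$, the fibre $M_y=H^0(L(-y))$ is spanned by nonzero sections $s$ vanishing at no node. For such an $s$, choose a divisor $D$ of multidegree $(2\ell_i)$ with $y\le D\le\operatorname{div}s$. Write $s=uv$ with $\operatorname{div}u=D$. By (1) there is $u'\in H^0(\mathcal O(D))$ with $u'(y)\neq0$. The section $uv\otimes u'-u'v\otimes u$ of $M(D)$ has value $s\otimes u'(y)$ at $y$.

So $M$ receives a generically surjective map from a sum of line bundles of multidegree $(-2\ell_i)$. By (1), $H^1(\wedge^qM\otimes L^l)=0$ whenever $la\ge2q+2$.

The case $q=1$ gives projective normality of $C\subset\mathbb P(W)$. The minimal generators of degree $l+2$ of its ideal form a Koszul group that embeds in $H^1(\wedge^2M\otimes L^l)$. Since $(m-1)a\ge6$, the ideal is generated in degrees at most $m$.

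Let $\Theta$ be the pullback of a general hyperplane of $\mathbb P^r$. By (1), $H^0(L^l)\to H^0(L^l|_\Theta)$ is onto. The first assertion follows by induction on $j$ from
$$0\to L^l\otimes H^{j-1}\to L^l\otimes H^j\to (L^l\otimes H^j)|_\Theta\to0. \tag{2}$$

The ideal of the graph in $C\times\mathbb P^r$ is a quotient of $f^*\Omega^1(1)\boxtimes\mathcal O(-1)$. The bundle $f^*\Omega^1(2)\otimes L^m\otimes H^{-1}$ is globally generated, by (1). Hence, for $j\ge1$, the graph is cut out scheme-theoretically in $\mathbb P(W)\times\mathbb P^r$ by its $(m,j)$-forms. As in the construction of the Hilbert scheme, the curves with these properties form an open subscheme of a flattening stratum of $G_{m,j}$. This gives the immersion. ∎

### The numerical criterion

Fix a basis $s_\nu$ of $W$ and integer weights $\lambda_\nu\ge0$, not all equal. Put $R=k[[t]]$, $K=k((t))$ and
$$E=\bigoplus_\nu R\,t^{\lambda_\nu}s_\nu\subset W_R .$$
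The *colength* of a map of $R$-modules is the length of its cokernel.

Let $w(l,j)$ be the colength of
$$\operatorname{Sym}^lE\otimes H^0(\mathbb P^r,\mathcal O(j))\to H^0(L^l\otimes H^j)_R .$$
It is the least weight of a monomial basis. Put $w(l)=w(l,0)$, and define $w(m,\hat m)$ by linear interpolation. For $y\in C$ put $\tau_y=\min\{\lambda_\nu:s_\nu(y)\neq0\}$.

With $h^0$ also interpolated linearly, Riemann–Roch gives
$$\Lambda:=\frac{m\,h^0(L^m\otimes H^{\hat m})+nm'}{h^0(L)}=m^2+\sigma .$$
By the Hilbert–Mumford criterion, Theorem A(1) is the assertion that for all such weighted bases
$$\mu:=\Lambda w(1)-w(m,\hat m)-m'\sum_{j=1}^n\tau_{x_j}>0. \tag{3}$$
We may multiply all the weights by a positive integer.

## 3. Newton polygons and the main term

A *branch* is a closed point $b$ of the normalisation $\tilde C$. It is *special* if it lies over a node or a marked point, and *ordinary* otherwise. Put $\rho_i=\min\{\lambda_\nu:s_\nu|_{C_i}\neq0\}$.

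For $b\in\tilde C_i$, let $\psi_b$ be the largest convex nonincreasing function on $[0,\infty)$ such that $\psi_b(\operatorname{ord}_bs_\nu)\le\lambda_\nu$ whenever $s_\nu|_{C_i}\neq0$. It starts at $\psi_b(0)=\tau_b$ and first reaches its minimum $\rho_i$ at an integer $U_b$. A section $s_\nu$ of weight $\rho_i$ that is nonzero on $C_i$ vanishes to order at least $U_b$ at each $b$. Therefore
$$\sum_{b\in\tilde C_i}U_b\le a\ell_i. \tag{4}$$

For $j\ge1$ put $T_{b,j}=\psi_b(j-1)-\psi_b(j)$. These numbers are nonincreasing in $j$, and they are positive exactly for $j\le U_b$. After scaling the weights, they are integers. Define
$$\mathcal E_i=\sum_{b\in\tilde C_i}\sum_j(2j-1)T_{b,j}+2a\sum_{\substack{b\in\tilde C_i\\ \text{ordinary}}}\sum_jT_{b,j},\qquad\mathcal E=\sum_i\mathcal E_i .$$

For an integer $v\ge\rho_i$ put $o_b(v)=\min\{j\in\mathbb Z_{\ge0}:\psi_b(j)\le v\}$. It takes each value $j\ge1$ exactly $T_{b,j}$ times. Let $\mathcal F_v\subset L$ be the sheaf of sections that vanish on the components with $\rho_i>v$, and vanish to order at least $o_b(v)$ at each branch of the other components. At a node $y$, no condition is imposed if $v\ge\tau_y$. If $v<\tau_y$, vanishing is imposed on both branches.

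### A model

The sections in $E$ generate $\mathcal I\cdot L$ on $\tilde C_R$, for an ideal $\mathcal I$. If $z$ is a parameter at $b$, then near $b$ the ideal $\mathcal I$ is monomial in $z,t$, with Newton polygon $\psi_b$.

For each $b$, blow up $T_{b,1}$ times the point where the strict transform of the constant section $b$ meets the special fibre. The $T$-th exceptional curve has coordinate $z/t^T$. Since all slopes are integers, $\mathcal I$ becomes invertible on the resulting surface $\tilde X$.

Glue the two sections over each node of $C$. This gives a nodal curve $X$ over $R$, with a morphism $\pi:X\to C_R$ that is an isomorphism over $K$. The morphism $\tilde X\to\mathbb P(E)$ descends to $X$. So $L_K$ extends to a line bundle $\mathcal L$ on $X$ generated by $E$. For $j\geq0$ we have
$$0\to\mathcal L^j\to\mathcal L^j|_{\tilde X}\to\bigoplus_{\text{nodes }y}t^{j\tau_y}R\to0 .$$

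The middle term has no higher direct image on $C_R$, because it is globally generated and $\tilde X\to\tilde C_R$ is a sequence of point blow-ups. Its direct image is $\overline{\mathcal I^j}L^j$, where the integral closure $\overline{\mathcal I^j}$ is generated near $b$ by the $z^ot^v$ with $v\ge j\psi_b(o/j)$. This direct image still surjects onto the last term. Hence $R^1\pi_*\mathcal L^j=0$, and
$$H^1(\mathcal O_X)=H^1(\mathcal O_C)_R,\qquad\pi_*\mathcal L=\Big(\bigoplus_vt^v\mathcal F_v\Big)\otimes_{k[t]}R. \tag{5}$$

Write $\hat E=H^0(X,\mathcal L)$. On $X$, let $h^1$ denote length over $R$.

Call a smooth point $y\in C$ *free* if $U_y=0$. All but finitely many points are free, and $\pi$ is an isomorphism near them. If $D$ is a divisor supported at free points, then (5) gives
$$h^1(\mathcal L(-D))=\sum_vh^1(\mathcal F_v(-D)). \tag{6}$$

For $j\ge1$ let $q(j)=\chi(L^j_R/\pi_*\mathcal L^j)$, and let $E_j$ be the image of $\operatorname{Sym}^jE$ in $H^0(\mathcal L^j)$. Since $H^1(L^j)=0$,
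$$\gamma_j:=w(j)-q(j)=\operatorname{length}\big(H^0(\mathcal L^j)/E_j\big)-h^1(\mathcal L^j). \tag{7}$$

**Lemma 2.** $\displaystyle\ \Lambda q(1)-q(m)-m\hat m\sum_id_i\rho_i-m'\sum_j\tau_{x_j}=\frac\sigma2\,\mathcal E .$

*Proof.* We compute $q(j)$ from the exact sequence above. The quotient by $t^{j\rho_i}$ on $\tilde C_i$ contributes $j\rho_i\big(ja\ell_i+1-g(\tilde C_i)\big)$. Each node $y$ contributes $-j\tau_y$. By the trapezoid rule, which is exact here, each branch contributes
$$\sum_{o\ge0}j\big(\psi_b(o/j)-\rho_i\big)=\frac{j^2}2\sum_l(2l-1)T_{b,l}+\frac j2(\tau_b-\rho_i).$$
Thus $q(j)=j^2q_2+jq_1$, where
$$q_2=a\sum_i\ell_i\rho_i+\frac12\sum_{b,l}(2l-1)T_{b,l},\qquad q_1=-\frac12\sum_i\omega_i\rho_i+\frac12\sum_{b\in C^{\rm sm}}\sum_lT_{b,l}.$$
Since $\Lambda-m^2=\sigma$ and $\Lambda-m=2a\sigma$, the left side of the lemma is
$$\sigma\Big(q_2+2aq_1-ac\sum_i d_i\rho_i-a\sum_j\tau_{x_j}\Big).$$
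Substitute $\tau_x=\rho_i+\sum_lT_{x,l}$ for each marked point $x\in C_i$. The terms in $\rho_i$ cancel, and $\sigma\mathcal E/2$ remains. ∎

## 4. Three sections control all Hilbert points

Let $\theta\in H^1(\mathcal O_C)$. Call an $R$-linear map $\phi:\hat E\to R$ *$\theta$-admissible* if there is $\xi\in H^1(X,\mathcal L^{-1})$ with $s\xi=\phi(s)\theta$ for all $s\in\hat E$.

Such maps arise from points. Let $y$ be a section of $X/R$ in the smooth locus, and trivialise $\mathcal L$ along $y$. Let $\xi_y$ and $\theta_y$ be the coboundaries of corresponding generators of $\mathcal L^{-1}(y)|_y$ and $\mathcal O(y)|_y$. Then
$$s\,\xi_y=s(y)\,\theta_y\qquad(s\in\hat E). \tag{8}$$
Under Serre duality, $\theta_y$ pairs a differential with the chosen generator by taking the residue at $y$. In particular, for a free point $y\in C$ we may take $\theta_y\in H^1(\mathcal O_C)$ to be evaluation of differentials at $y$. Then $\hat E\to\mathcal L|_y\cong R$ is $\theta_y$-admissible.

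Call $\theta_1,\dots,\theta_{3g}\in H^1(\mathcal O_C)$ *nondegenerate* if the multilinear form
$$\Delta(\zeta_1,\dots,\zeta_{3g})=\det(\theta_1\otimes\zeta_1,\dots,\theta_{3g}\otimes\zeta_{3g}),\qquad\zeta_j\in k^3,$$
is not identically zero.

**Proposition 3.** *Let $\theta_1,\dots,\theta_{3g}$ be nondegenerate, and let $\phi_j$ be $\theta_j$-admissible. Suppose $(\phi_j):E\to R^{3g}$ has finite colength $\delta$. Then*
$$\gamma_m\le(2m-1)\gamma_1+(m-1)\delta .$$

*Proof.* **Step 1.** We claim that if $u=(u_0,u_1,u_2)\in E^3$ is general modulo $t$, then
$$u:H^1(\mathcal L^{-1})\to H^1(\mathcal O_X)^3\quad\text{has colength at most }\delta. \tag{9}$$
The image contains the vectors $\theta_j\otimes\phi_j(u)$. So it suffices to show that the polynomial $u\mapsto\Delta(\phi_1(u),\dots,\phi_{3g}(u))$ on $E^3$ is not divisible by $t^{\delta+1}$.

Choose $e_1,\dots,e_{3g}\in E$ such that $\phi_j(e_l)=0$ for $l>j$ and $\prod_j\phi_j(e_j)$ has valuation $\delta$. Substitute $u=\sum_le_l\otimes\zeta_l$. By triangularity, the part of the resulting polynomial that is linear in every $\zeta_l$ is
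$$\prod_j\phi_j(e_j)\cdot\Delta(\zeta_1,\dots,\zeta_{3g}).$$
This proves (9).

**Step 2.** As $E$ generates $\mathcal L$, we may also assume that $\Gamma=\{u_0=0\}$ is a Cartier divisor, finite over $R$, on which $u_1$ does not vanish. Put $M_j=H^0(\mathcal L^j|_\Gamma)$. Let $F\subset\hat F\subset M_1$ be the images of $E\subset\hat E$. There are exact sequences
$$0\to M_1/\hat F\to H^1(\mathcal O_X)\to H^1(\mathcal L)\to0,$$
$$M_0\to H^1(\mathcal L^{-1})\xrightarrow{u_0}H^1(\mathcal O_X)\to0,$$
$$0\to M_0\xrightarrow{(u_2,-u_1)}M_1^{\oplus2}\xrightarrow{(u_1,u_2)}M_2\to0 .$$
The last one is the base point free pencil trick. It identifies $M_2/(u_1\hat F+u_2\hat F)$ with the cokernel of $M_0\to(M_1/\hat F)^{\oplus2}$.

The composite $M_0\to(M_1/\hat F)^{\oplus2}\subset H^1(\mathcal O_X)^{\oplus2}$ is the coboundary to $H^1(\mathcal L^{-1})$ followed by $(u_2,-u_1)$. By the second sequence, its cokernel is isomorphic to that of (9). By the first sequence, $u_1\hat F+u_2\hat F$ therefore has colength at most $\delta-2h^1(\mathcal L)$ in $M_2$. Hence $u_1F+u_2F$ has colength at most
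$$\delta-2h^1(\mathcal L)+2\operatorname{length}(\hat E/E)=\delta+2\gamma_1 .$$
Multiplying by $u_1^{j-2}$, we see that $E_j\to M_j$ has colength at most $\delta+2\gamma_1$ for every $j\ge2$.

**Step 3.** We have $u_0E_{j-1}\subset E_j$ and an exact sequence
$$0\to H^0(\mathcal L^{j-1})\to H^0(\mathcal L^j)\to M_j\to H^1(\mathcal L^{j-1})\to H^1(\mathcal L^j)\to0 .$$
With (7), these give $\gamma_j\le\gamma_{j-1}+\delta+2\gamma_1$. Sum over $2\le j\le m$. ∎

## 5. General points and cohomology estimates

Outside the exceptional cases, a *tail* is a component $Q$ of arithmetic genus one with $\ell_Q=1$. It is contracted by $f$. Exactly one point $p\in Q$ is marked or lies on another component, and $p$ is a smooth point of $Q$. Distinct tails are disjoint, since otherwise $(g,n,d)=(2,0,0)$. In the exceptional cases no component is called a tail.

Let $C^\circ$ be the union of the components that are not tails, and let $\mathcal E^\circ$ be the sum of their $\mathcal E_i$.

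Outside the exceptional cases put
$$\kappa_i=\begin{cases}3&\text{if }C_i\text{ is a tail},\\ 2(\omega_i+n_i)+\lfloor3cd_i/2\rfloor&\text{otherwise},\end{cases}\qquad(\alpha,\alpha')=\big(\tfrac76,\tfrac52\big).$$
In the exceptional cases put $\kappa_i=3\ell_i$ and $(\alpha,\alpha')=(\frac32,\frac72)$.

We have $\kappa_i\ge0$, because $\omega_i+n_i=-1$ forces $cd_i\ge2$, and $\omega_i+n_i=-2$ forces $cd_i\ge3$. For $C_i\subset C^\circ$,
$$\frac{\kappa_i}3+\frac{\omega_i+n_i}2\le\alpha\ell_i,\qquad\kappa_i+cd_i+\frac{\omega_i+n_i}2\le\alpha'\ell_i. \tag{10}$$
Moreover, every subcurve $S$ satisfies
$$3h^1(\mathcal O_S)\le\kappa_S. \tag{11}$$

To prove (11), we may assume that $S$ is connected of genus $h\ge1$. In the exceptional cases use $\ell_S\ge h$. Otherwise let $e$ be the number of points of $S$ that are marked or lie on the complementary subcurve. Then $\kappa_S\ge4h-4+2e$, with an additional $3$ if $d_S>0$. This is at least $3h$ unless $d_S=0$ and either $(h,e)=(1,1)$, or $e=0$ and $h\le3$. In the first case $S$ is a tail and $\kappa_S=3$. In the second, $S=C$ and the triple is exceptional.

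For a subsheaf $\mathcal G$ of a line bundle $N$ on $C$, write $\mathcal G_S$ for its image in $N|_S$. In the next lemma $S$ may be empty.

**Lemma 4.** *Fix finitely many subsheaves $\mathcal G$ of line bundles on $C$. There is a divisor $P=y_1+\dots+y_{3g}$ of distinct free points, avoiding any given finite set, with the following properties.*

1. *At most $\kappa_i$ of the points lie on $C_i$, exactly three lie on each tail, and $\theta_{y_1},\dots,\theta_{y_{3g}}$ are nondegenerate.*
2. *For each $\mathcal G$ there is a subcurve $S\subset\operatorname{Supp}\mathcal G$ with $h^1(\mathcal G(-P))\le\kappa_S-\chi(\mathcal G_S)$.*
3. *For each $\mathcal G$ there is a subcurve $S\subset\operatorname{Supp}\mathcal G$ with $h^1(\mathcal G)\le\kappa_S/3-\chi(\mathcal G_S)$.*

*Proof.* (1) Apply (C2) to the sets $\{\theta_y\otimes\zeta:y\in C_i\text{ free},\ \zeta\in k^3\}$, the $i$-th set being repeated $\kappa_i$ times. The $\theta_y$ with $y\notin S$ span the annihilator of $H^0(\omega_S)\subset H^0(\omega_C)$, which has dimension $g-h^1(\mathcal O_S)$. By (11) there is an independent partial transversal of size $3g$. The same dimension count forces three of its points onto each tail.

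Nondegeneracy is an open condition, so we may take the points general on their components. Note that $H^1(\mathcal O_C(P))=0$, since the $\theta_{y_j}$ span $H^1(\mathcal O_C)$.

(2) Consider the finitely many sheaves $\mathcal G'=\ker(\mathcal G\to\mathcal G_S)$. By generality, each $y_j$ imposes a nonzero condition on $H^0(\mathcal G'(-y_1-\dots-y_{j-1}))$, unless all these sections vanish on the component through $y_j$.

Let $S'$ be the union of the components on which some section of $\mathcal G(-P)$ is not identically zero. Let $S$ be the union of the other components of $\operatorname{Supp}\mathcal G$, and let $\mathcal G'$ be the corresponding kernel. Then $H^0(\mathcal G'(-P))=H^0(\mathcal G(-P))$.

A general section gives a map $\mathcal O_C(P)\to\mathcal G'$ with finite cokernel, so $H^1(\mathcal G')=0$. The points of $P\cap S'$ impose independent conditions on $H^0(\mathcal G')$, so $H^1(\mathcal G'(-P))=0$. It follows that $H^0(\mathcal G_S(-P))=0$, and
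$$h^1(\mathcal G(-P))=-\chi(\mathcal G_S(-P))\le\kappa_S-\chi(\mathcal G_S).$$

(3) Let $S$ be the union of the components on which some map $\mathcal G\to\omega_C$ is generically nonzero. All such maps factor through $\mathcal G_S$, so $h^1(\mathcal G)=h^1(\mathcal G_S)$. A general one embeds $\mathcal G_S$ in $\omega_S$, so $h^0(\mathcal G_S)\le h^1(\mathcal O_S)$. Now use (11). ∎

Choose pullbacks $\Theta_1,\dots,\Theta_c$ of general hyperplanes. They are pairwise disjoint and supported at free points of $C^\circ$. They need not be reduced, so inseparable maps require no special treatment. Put $\Theta=\sum_l\Theta_l$.

Choose $P$ disjoint from $\Theta$ by Lemma 4, applied to the finitely many sheaves $(\mathcal F_v)_{C^\circ}$ and $(\mathcal F_v)_{C^\circ}(-\Theta)$. Put
$$D=(P\cap C^\circ)+\Theta,\qquad h_Q=\sum_vh^1\big((\mathcal F_v)_Q\big)\quad\text{for a tail }Q.$$

**Proposition 5.**
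$$h^1(\mathcal L)\le\frac{\alpha^2}{2a^2}\mathcal E^\circ+\sum_Qh_Q,\qquad h^1(\mathcal L(-D))\le\frac{\alpha'^2}{2a^2}\mathcal E^\circ+\sum_Qh_Q .$$

*Proof.* **Step 1: the tails.** The kernel of $\mathcal F_v\to(\mathcal F_v)_{C^\circ}$ is a direct sum over the tails. The summand on $Q$ is $(\mathcal F_v)_Q(-p)$ if $p$ is a node and $v\ge\tau_p$, and it is $(\mathcal F_v)_Q$ otherwise. In the former case some $s_\nu$ is a section of $\mathcal F_v$ not vanishing at $p$, so the twist does not change $h^1$. Thus the kernels contribute at most $\sum_Qh_Q$ to (6).

**Step 2: reduction to one component.** Put $o'_b=o_b$ for ordinary $b$, and $o'_b=(o_b-\frac12)_+$ for special $b$. For $S\subset\operatorname{Supp}\mathcal F_v$,
$$\begin{aligned}\chi((\mathcal F_v)_S)&=\sum_{C_i\subset S}\Big(a\ell_i+1-g(\tilde C_i)-\sum_{b\in\tilde C_i}o_b(v)\Big)-\#\{\text{nodes }y\text{ of }S:\tau_y\le v\}\\&\ge\sum_{C_i\subset S}\Big(a\ell_i-\frac{\omega_i+n_i}2-\sum_{b\in\tilde C_i}o'_b(v)\Big).\end{aligned}$$
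The inequality holds because each node counted has two special branches with $o_b(v)=0$.

By Lemma 4, (6) and (10), it now suffices to prove that for $1\le\beta\le a$ and every $i$,
$$\sum_{v\ge\rho_i}\Big(\sum_{b\in\tilde C_i}o'_b(v)-(a-\beta)\ell_i\Big)_+\le\frac{\beta^2}{2a^2}\,\mathcal E_i. \tag{12}$$

**Step 3: proof of (12).** Put $\epsilon=\beta/a$. By (4), the left side is at most
$$\sum_b\sum_{j=1}^{U_b}\big(j'-(1-\epsilon)U_b\big)_+T_{b,j},$$
where $j'=j$ for ordinary $b$ and $j'=j-\frac12$ for special $b$. Since $T_{b,j}$ is nonincreasing in $j$, it suffices to compare partial sums of coefficients.

For $N\le U_b$ put $y=(N-(1-\epsilon)U_b)_+$, so that $y\le\epsilon N$. For special $b$, the sum of the first $N$ coefficients is at most
$$\frac{y^2}2\le\frac{\epsilon^2}2N^2 .$$
For ordinary $b$, using $a\epsilon\ge1$, it is at most
$$\frac{y^2}2+y\le\frac{\epsilon^2}2(N^2+2aN).$$
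The corresponding partial sums in $\mathcal E_i$ are $N^2$ and $N^2+2aN$. ∎

## 6. Elliptic tails

To reach the sharp bound, we replace the three constant points on a tail by points that depend on $t$.

Let $\eta_Q$ generate $\omega_Q$. Every $\eta\in H^0(\omega_C)$ restricts on $Q$ to a multiple $\theta_Q(\eta)\eta_Q$. This defines $\theta_Q\in H^1(\mathcal O_C)$. For a free point $y\in Q$, the class $\theta_y$ is a nonzero multiple of $\theta_Q$. Put
$$B=4am-8a+4>0 .$$

**Proposition 6.** *For each tail $Q$ there are three $\theta_Q$-admissible functionals, depending only on the restriction of a section to $Q$, and a submodule $V_Q\subset\hat E$ of sections vanishing off $Q$, with the following property. The colength $\delta_Q$ of the resulting map $V_Q\to R^3$ satisfies*
$$m\mathcal E_Q\ge Bh_Q+(4a-2)(h_Q+\delta_Q), \tag{13}$$
*with strict inequality if $\mathcal E_Q>0$.*

*Proof.* A *step* is a pair $(b,j)$ with $b$ a smooth point of $Q$ and $j\ge1$. Its *depth* is $T_{b,j}$. By (4), at most $a$ steps have positive depth.

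**Step 1: the number $h_Q$.** For $v\ge\rho_Q$, the sheaf $(\mathcal F_v)_Q$ has a nonzero section. Its Euler characteristic is $a-\sum_bo_b(v)$, plus one if $Q$ has a singular point $y$ with $v<\tau_y$.

If this is positive, there is no nonzero map to $\omega_Q\cong\mathcal O_Q$, so $h^1=0$. Otherwise there are $a$ steps of positive depth, $o_b(v)=U_b$ for all $b$, and $(\mathcal F_v)_Q\cong\mathcal O_Q$. So $h_Q$ is the least positive depth if there are $a$ steps of positive depth, and $h_Q=0$ otherwise.

**Step 2: the functionals.** Select the step $(p,1)$ and the $a-4$ deepest remaining steps. Break ties so that the selected steps at $b$ are $(b,1),\dots,(b,Z_b)$. The divisor $Z=\sum Z_b\,b$ has degree $a-3$ and contains $p$. So $V=H^0(L|_Q(-Z))$ has dimension three, and it embeds in $W$ by extension by zero. Put $V_Q=\hat E\cap V_K$.

Put $\varepsilon_b=1$ for smooth points of $Q$. Put $\varepsilon_b=Z_b=0$ for the two branches at a singular point of $Q$.

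For a branch $b$ of $Q$, a slope $T=T_{b,j}>0$ and $\zeta\in k^*$, consider the section $y$ of $X$ given by $z=\zeta t^T$. The module $\mathcal O(y)|_y$ is generated by $t^T/(z-\zeta t^T)$. Near $b$, the form $\eta_Q$ is a unit times $z^{\varepsilon_b-1}dz$. Taking residues shows that $\theta_y$ is a unit times $t^{\varepsilon_bT}\theta_Q$. By (8), the functional $s\mapsto t^{\varepsilon_bT}s(y)$ is $\theta_Q$-admissible, where $s(y)$ is computed in a trivialisation of $\mathcal L$.

Let $\Phi$ consist of these functionals and the evaluations at free points of $Q$. Put
$$V'_Q=\{s\in V_K:\phi(s)\in R\text{ for all }\phi\in\Phi\}\supset V_Q .$$
Suppose $s=\sum_vt^vf_v\in V'_Q$ with $f_v\in V$, and suppose $f_v\ne0$. General free points show that $v\ge\rho_Q$. General values of $\zeta$ show that, for each slope $T$,
$$v+T(\operatorname{ord}_bf_v+\varepsilon_b)\ge\min_o\big(\psi_b(o)+To\big).$$
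These are the supporting inequalities of the Newton polygon. They give $\operatorname{ord}_bf_v\ge o_b(v)-\varepsilon_b$.

In particular $V'_Q$ is a lattice, and $\Phi$ generates its dual. Choose three elements of $\Phi$ forming a basis of the dual. Then $\delta_Q=\operatorname{length}(V'_Q/V_Q)$.

**Step 3: the colength.** Let $\mathcal V_v\subset\mathcal V'_v\subset L|_Q$ be defined by the vanishing orders $\max(Z_b,o_b(v))$ and $\max(Z_b,o_b(v)-\varepsilon_b)$ respectively. By Step 2 and (5),
$$\delta_Q\le\sum_{v\ge\rho_Q}\big(h^0(\mathcal V'_v)-h^0(\mathcal V_v)\big)\le\sum_{v\ge\rho_Q}\operatorname{length}(\mathcal V'_v/\mathcal V_v)=\Sigma,$$
where $\Sigma$ is the total depth of the unselected steps.

Suppose $U_p\ge1$ and $v$ contributes to $h_Q$. Then all selected steps have positive depth, so $\mathcal V_v=(\mathcal F_v)_Q\cong\mathcal O_Q$. The line bundle $\mathcal V'_v$ is strictly larger, so the difference of the $h^0$ is one less than the length. Therefore
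$$h_Q+\delta_Q\le\Sigma\ \text{ if }U_p\ge1,\qquad h_Q+\delta_Q\le\Sigma+h_Q\ \text{ if }U_p=0. \tag{14}$$

**Step 4: the inequality.** Write each $T_{b,j}$ as the number of integers $e\ge0$ with $e<T_{b,j}$. We check (13), using (14), for each level $e$ separately.

Let $N_0$ be the number of steps at $p$ of depth greater than $e$, and let $N_1$ be the number of other such steps. Put $N=N_0+N_1\le a$. Level $e$ contributes

- at least $N_0^2+(2a+1)N_1\ge N^2$ to $\mathcal E_Q$;
- $1$ to $h_Q$ if $N=a$, and $0$ otherwise;
- $\big((N_0-1)_++N_1-a+4\big)_+$ to $\Sigma$.

If $N_0\ge1$, then $U_p\ge1$ and the contribution to the bound (14) is $(N-a+3)_+$. The only cases to check are $N=a-2$, $a-1$, $a$, which require
$$m(a-2)^2>4a-2,\qquad m(a-1)^2>2(4a-2),\qquad ma^2>B+3(4a-2).$$
The last inequality is exactly $(*)$. The first two hold for $a\ge6$, $m\ge2$ and for $a=5$, $m\ge4$.

If $N_0=0$, the contribution to (14) is at most $N_1$, because $a\ge5$. The contribution to $h_Q$ is at most $N_1/a$. It remains to note that
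$$m(2a+1)-B/a-(4a-2)=(m-2)(2a-3)+4-4/a>0 .$$
So the inequality holds at every level, strictly at each level contributing to $\mathcal E_Q$. ∎

## 7. Proof of Theorem A(1)

Let $\phi_1,\dots,\phi_{3g}$ be the evaluations at $P\cap C^\circ$ together with the three functionals of Proposition 6 for each tail. The associated classes $\theta_j$ are nondegenerate by Lemma 4(1). Consider
$$\Psi:\hat E\longrightarrow R^{3g}\oplus\bigoplus_{l=1}^cH^0(\mathcal L|_{\Theta_l})=H^0(\mathcal L|_D)\oplus\bigoplus_QR^3 .$$
The projection to $H^0(\mathcal L|_D)$ has colength $h^1(\mathcal L(-D))-h^1(\mathcal L)$. Each $V_Q$ maps into its own summand $R^3$, with colength $\delta_Q$. By (7), $\Psi|_E$ has colength at most $\gamma_1+h'$, where
$$h'=h^1(\mathcal L(-D))+\sum_Q\delta_Q .$$

Let $\delta$ and $\delta_l$ be the colengths of $E\to R^{3g}$ and $E\to H^0(\mathcal L|_{\Theta_l})$. Number the $\Theta_l$ so that $\delta_1$ is the least $\delta_l$. The cokernel of $\Psi|_E$ surjects onto the direct sum of these cokernels, so
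$$\delta+c\delta_1\le\gamma_1+h'. \tag{15}$$

Near $\Theta_1\cap C_i$ we have $\mathcal L=t^{\rho_i}L_R$. Multiply $E$ by the $(m-1)$-th power of an element of $E$ generating $\mathcal L$ along $\Theta_1$. This shows that $E_m\to H^0(L^m|_{\Theta_1})_R$ has colength at most $m\sum d_i\rho_i+\delta_1$. By (2), induction on $j$ and interpolation,
$$w(m,\hat m)\le w(m)+\hat m\Big(m\sum_id_i\rho_i+\delta_1\Big).$$
Since $\hat m\le(m-1)c$, Proposition 3 and (15) give
$$w(m,\hat m)\le q(m)+m\hat m\sum_id_i\rho_i+(3m-2)\gamma_1+(m-1)h' .$$
Insert this and $w(1)=q(1)+\gamma_1$ into (3). Using Lemma 2 and $\Lambda-3m+2=\frac{m-1}{4a-2}B$, we obtain
$$\frac{4a-2}{m-1}\,\mu\ \ge\ m\mathcal E+B\gamma_1-(4a-2)h'. \tag{16}$$

**Case $\mathcal E=0$.** Propositions 5 and 6 give $h'=0$. All $\psi_b$ are constant. As $C$ is connected, all $\rho_i$ equal $\rho=\min\lambda_\nu$. So $\mathcal L=t^\rho L_R$ and $\gamma_1=\sum_\nu(\lambda_\nu-\rho)>0$. Hence $\mu>0$.

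**Case $\mathcal E>0$.** By (7), $\gamma_1\ge-h^1(\mathcal L)$. By Proposition 5, the right side of (16) is at least
$$\Big(m-\frac{B\alpha^2+(4a-2)\alpha'^2}{2a^2}\Big)\mathcal E^\circ+\sum_Q\Big(m\mathcal E_Q-Bh_Q-(4a-2)(h_Q+\delta_Q)\Big).$$
By Proposition 6, it remains to check that the coefficient of $\mathcal E^\circ$ is positive.

For $(\alpha,\alpha')=(\frac32,\frac72)$ this is exactly $(**)$. For $(\alpha,\alpha')=(\frac76,\frac52)$ it reads
$$2ma(18a-49)>127(2a-1).$$
The left side increases with $m$. For $(a,m)=(5,4)$ the inequality is $1640>1143$. For $m=2$ it is $72a^2-450a+127>0$; this polynomial equals $19$ at $a=6$ and increases from there. Hence $\mu>0$. ∎

## 8. The quotient, and sharpness

*Proof of Theorem A(2).* By Lemma 1, $J$ is a dense open subscheme of $\bar J_m$. By part 1, $J\subset\bar J_m^s$.

Let $y\in\bar J_m^{ss}$. Choose a discrete valuation ring $O$ and a morphism $\operatorname{Spec}O\to\bar J_m^{ss}$ sending the generic point into $J$ and the closed point to $y$. By (C3), after extending $O$ there is a second morphism $\operatorname{Spec}O\to J$ whose generic point lies in the same orbit.

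The quotient is separated, so the two morphisms agree after composing with the quotient map. Thus $y$ lies in the same fibre as a point of $J$, which is stable. By (C4), $y$ lies in the orbit of that point, so $y\in J$.

Hence $\bar J_m^{ss}=\bar J_m^s=J$ as open subschemes. The GIT quotient is therefore a categorical quotient of $J$ whose geometric points are the orbits. Invariance under $SL(W)$ and under $PGL(W)$ are equivalent, so it is the coarse moduli scheme of $[J/PGL(W)]$.

The same argument applies over a field. It also applies to the closed subscheme of $J$ parametrising maps that factor through a given closed subscheme of $\mathbb P^r$. ∎

*Proof of Theorem B.* Take a stable map of genus $g-1$ with $n+1$ marked points, and attach a contracted smooth elliptic curve $(Q,p)$ at the last point. If $(g,n,d)=(1,1,0)$, take $(Q,p)$ itself. Then $L|_Q=\mathcal O_Q(ap)$. We may assume that the $m$-th Hilbert point is defined.

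Choose sections of $L$ whose restrictions to $Q$ have pole orders $0,2,3,\dots,a$ at $p$, all but the last vanishing off $Q$. Give them these pole orders as weights. Complete them to a basis by sections vanishing on $Q$, each of weight $a$. Then $\tau_{x_j}=a$ for all $j$, and
$$w(1)=a\,h^0(L)-\binom a2-1 .$$
A monomial of bidegree $(m,j)$ and weight at most $v<ma$ vanishes off $Q$, and it restricts to an element of $H^0(\mathcal O_Q(vp))$. Therefore
$$w(m,j)\ge ma\,h^0(L^m\otimes H^j)-\sum_{v=0}^{ma-1}h^0(\mathcal O_Q(vp))=ma\,h^0(L^m\otimes H^j)-\binom{ma}2-1 .$$
Substituting in (3) gives
$$\mu\le\binom{ma}2+1-\Lambda\Big(\binom a2+1\Big)=\frac{m-1}{4a-2}\big(ma(a-4)-(4a-2)\big).$$
This is negative for $a=3,4$, and for $a=5$ with $m\le3$. These are exactly the cases in which $(*)$ fails. ∎
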